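\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{defi*}{Definition}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CB}{\mathcal B}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Nil}{Nil}

\begin{document}

\title[The well-rounded retract is minimal]{A short proof that the well-rounded retract is minimal}
\author{Claude}
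\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce from Brouwer's fixed point theorem the result of Pettet and Souto that the well-rounded retract is a minimal $\SL_n\BZ$-invariant spine.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the right action of $\SL_n\BZ$ on the symmetric space $S_n=\SO_n\bs\SL_n\BR$, where $n\ge2$. A point of $S_n$, represented by a matrix $A$, is called {\em well-rounded} if the lattice $A\BZ^n$ has $n$ linearly independent shortest non-zero vectors. These points form the {\em well-rounded retract} $\CX$, an $\SL_n\BZ$-invariant cell complex of dimension $\frac{n(n-1)}2$. By work of Soul\'e \cite{Soule} for $n=3$ and of Ash \cite{Ash} for all $n$, the space $S_n$ deformation retracts onto $\CX$. It is natural to ask whether some part of $\CX$ can still be discarded.

\begin{defi*}
An {\em $\SL_n\BZ$-invariant spine} of $S_n$ is a closed, contractible, $\SL_n\BZ$-invariant subset. It is {\em minimal} if none of its proper subsets is again such a spine.
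\end{defi*}

\noindent We give a new proof of the main result of \cite{PS}:

\begin{thm}[Pettet--Souto]\label{main}
The set $\CX$ is a minimal $\SL_n\BZ$-invariant spine of $S_n$.
\end{thm}

The virtual cohomological dimension of $\SL_n\BZ$, computed by Borel and Serre \cite{BS}, equals $\dim\CX$. This excludes spines of lower dimension, but says nothing about subsets of $\CX$ of full dimension. One such subset consists of the lattices which are generated, as groups, by their shortest vectors. It was shown in \cite{nospine} not to be contractible for $n\ge5$, and Theorem \ref{main} generalizes this result.

Our proof runs as follows. Let $\CY\subset\CX$ be invariant and contractible, and let $A$ be any point of $\CX$. A basis of $\BR^n$ made of shortest vectors of $A$ determines a group $\Delta$ of diagonal matrices and a group $\Nil$ of unipotent upper triangular matrices. Since $\CY$ is contractible, there is a map $f:\Nil\to\CY$ which stays at bounded distance from an orbit map. Next we regard $A$ as a quadratic form $q$ and consider, in the coordinates given by the basis, the forms
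\begin{equation}\label{eq:idea}
q+t_1x_1^2+\dots+t_nx_n^2\qquad\text{with}\quad\min_i t_i=0.
\end{equation}
The only well-rounded one among them is $q$, and they are parametrized by a map $g:\Delta\to S_n$ which also stays at bounded distance from an orbit map. By Brouwer's theorem the images of $f$ and $g$ meet. They can only meet at $A$, and so $A\in\CY$.
\medskip

The plan of playing $\Nil$ against a copy of $\Delta$ that has been deformed to meet $\CX$ only once is that of Pettet and Souto \cite{nospine,PS}, who credit Bestvina with the strategy. In \cite{PS}, the only earlier proof known to us, they first show that points with exactly $2n$ shortest vectors are dense in $\CX$. They then deform a flat through such a point using a homotopy built from the flag of successive minima, and conclude by Lefschetz duality in the Borel--Serre compactification of a quotient of $S_n$. What is new here is the family \eqref{eq:idea}, which works at every point of $\CX$ and replaces the first two steps, and a fixed point argument in $S_n$ itself, which replaces the third. As in \cite{PS}, the fact that $\CX$ is a spine is the theorem of Soul\'e and Ash; it plays no role in our proof of minimality.

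The tools are classical. Moving a form linearly while watching its shortest vectors goes back to Voronoi \cite{Voronoi}, and Ash's retraction can be described in this way. Brouwer's theorem is a familiar means of forcing two maps to cross; see for instance \cite{Maehara}. Other topological arguments were used by McMullen \cite{McMullen} and Solan \cite{Solan} to find well-rounded lattices in diagonal orbits or their closures.
\medskip

In Section \ref{sec:ss} we describe $S_n$ and $\CX$ in terms of quadratic forms. Section \ref{sec:top} contains the fixed point argument and the construction of $f$. In Section \ref{sec:proof} we deduce Theorem \ref{main} from Proposition \ref{key}, which provides the map $g$ and is proved in Section \ref{sec:squares}.
\medskip

\noindent{\bf Notation.}
For quadratic forms on $\BR^n$ we write $p\le q$ if $p(x)\le q(x)$ for all $x\in\BR^n$. Subsets of $S_n$ carry the subspace topology, and contractible spaces are non-empty.

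\section{The symmetric space and the well-rounded retract}\label{sec:ss}

Let $\CQ$ be the cone of positive definite quadratic forms on $\BR^n$, and let $[q]$ be the class of $q\in\CQ$ up to positive scalars. We identify $S_n$ with $\CQ/\BR_{>0}$ by sending $A$ to the class of the form $x\mapsto|Ax|^2$. The right action of $T\in\SL_n\BR$ becomes $[q]T=[q\circ T]$. The {\em shortest vectors} of $[q]$ are the elements of $\BZ^n\setminus\{0\}$ on which $q$ is smallest, and $[q]\in\CX$ exactly when they span $\BR^n$. This condition is invariant under $\SL_n\BZ$.

\begin{thm}[Soul\'e \cite{Soule}, Ash \cite{Ash}]\label{retract}
There is a deformation retraction of $S_n$ onto $\CX$.
\end{thm}

Let $\CB=(v_1,\dots,v_n)$ be a basis of $\BR^n$, let $x_1,\dots,x_n$ be the corresponding coordinate functions, and put
$$q_0=x_1^2+\dots+x_n^2.$$
Let $P\subset\SL_n\BR$ be the group of those elements whose matrix with respect to $\CB$ is upper triangular with positive diagonal entries. Let $\Delta\subset P$ be the subgroup where this matrix is diagonal, and $\Nil\subset P$ the subgroup where its diagonal entries are all $1$. All of these objects depend on $\CB$. We need two facts from linear algebra:
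\begin{itemize}
\item[(a)] The map $\Nil\times\Delta\to P$, $(u,a)\mapsto ua^{-1}$, is a homeomorphism. In particular, $P$ is homeomorphic to a euclidean space.
\item[(b)] The map $P\to S_n$, $T\mapsto[q_0\circ T]$, is a homeomorphism, by the Cholesky decomposition. It carries right multiplication in $P$ to the right action of $P$ on $S_n$.
\end{itemize}

\begin{defi*}
Let $H$ be a subgroup of $\SL_n\BR$. A map $f:H\to S_n$ is {\em tame} if it is continuous and the set $\{f(h)h^{-1}\mid h\in H\}$ is relatively compact in $S_n$.
\end{defi*}

This is the condition, mentioned in the introduction, of staying at bounded distance from an orbit map.

\section{A little topology}\label{sec:top}

In this section we fix a basis $\CB$ and prove two lemmas about tame maps.

\begin{lem}\label{cross}
If $f:\Nil\to S_n$ and $g:\Delta\to S_n$ are tame, then their images intersect.
\end{lem}

\begin{proof}
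By (b) we may regard $f$ and $g$ as maps into the group $P$. By (a) we can then define a continuous map $F:P\to P$ by
$$F(ua^{-1})=\big(f(u)u^{-1}\big)^{-1}\big(g(a)a^{-1}\big),\qquad u\in\Nil,\ a\in\Delta.$$
Both factors stay in compact subsets of $P$, so the image of $F$ is relatively compact. Viewing $P$ as a euclidean space, we see that $F$ maps some closed ball into itself. By Brouwer's theorem it has a fixed point $ua^{-1}$. Thus $u\,f(u)^{-1}g(a)\,a^{-1}=ua^{-1}$, which means that $f(u)=g(a)$.
\end{proof}

\begin{lem}\label{nil}
Suppose that the vectors of $\CB$ lie in $\BZ^n$. If $\CY\subset S_n$ is contractible and $\SL_n\BZ$-invariant, then there is a tame map $f:\Nil\to S_n$ with image in $\CY$.
\end{lem}

\begin{proof}
We first recall why the discrete group $\Lambda=\Nil\cap\SL_n\BZ$ is cocompact in $\Nil$. Let $L=\BZ v_1+\dots+\BZ v_n$ and choose an integer $m\ge1$ with $m\BZ^n\subset L$. If the matrix of $\gamma\in\Nil$ with respect to $\CB$ has all its off-diagonal entries in $m\BZ$, then
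$$(\gamma-\Id)\BZ^n\subset\tfrac1m(\gamma-\Id)L\subset L\subset\BZ^n,$$
and hence $\gamma\in\Lambda$. Multiplying on the right by such elements, that is, by column operations, we can bring the off-diagonal entries of any $u\in\Nil$ into $[0,m]$. So $\Nil/\Lambda$ is a compact smooth manifold.

Lift a triangulation of $\Nil/\Lambda$ to $\Nil$. The group $\Lambda$ permutes the simplices freely. We construct a continuous map $f:\Nil\to\CY$ with
$$f(u\gamma)=f(u)\gamma\qquad\text{for all }u\in\Nil,\ \gamma\in\Lambda$$
by induction over the skeleta, defining it on one simplex in each orbit and extending by equivariance. The chosen vertices are sent anywhere in $\CY$. On a chosen simplex of positive dimension, $f$ is already defined on the boundary, and it extends to the interior because $\CY$ is contractible.

The continuous map $u\mapsto f(u)u^{-1}$ now factors through the compact space $\Nil/\Lambda$, so $f$ is tame.
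\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The remaining ingredient, proved in the next section, is the following.

\begin{prop}\label{key}
Let $A\in\CX$, and let $\CB$ be a basis of $\BR^n$ consisting of shortest vectors of $A$. Then there is a tame map $g:\Delta\to S_n$ with $g(\Delta)\cap\CX=\{A\}$.
\end{prop}

Granting this, we obtain:

\begin{named}{Theorem \ref{main}}
The set $\CX$ is a minimal $\SL_n\BZ$-invariant spine of $S_n$.
\end{named}

\begin{proof}
Since $S_n$ is Hausdorff and contractible, Theorem \ref{retract} shows that the invariant set $\CX$ is closed and contractible.

Let $\CY\subset\CX$ be contractible and $\SL_n\BZ$-invariant, and let $A\in\CX$. Choose a basis $\CB$ of $\BR^n$ among the shortest vectors of $A$, and take $f$ and $g$ as in Lemma \ref{nil} and Proposition \ref{key}. Lemma \ref{cross} gives
$$\emptyset\ne f(\Nil)\cap g(\Delta)\subset\CY\cap g(\Delta)\subset\CX\cap g(\Delta)=\{A\}.$$
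Therefore $A\in\CY$. As $A$ was arbitrary, $\CY=\CX$.
\end{proof}

\begin{rmk*}
We did not assume that $\CY$ is closed. Thus $\CX$ has no proper contractible $\SL_n\BZ$-invariant subset at all.
\end{rmk*}

\section{Adding squares}\label{sec:squares}

It remains to parametrize the forms \eqref{eq:idea} by $\Delta$ and to check the two properties claimed for them.

\begin{proof}[Proof of Proposition \ref{key}]
Write $A=[q]$, with $q$ scaled so that its minimum on $\BZ^n\setminus\{0\}$ is $1$. Then $q(v_i)=1$ for all $i$. For $a\in\Delta$ with diagonal entries $a_1,\dots,a_n$, put
$$\mu_a=\min_i a_i,\qquad d_a=\sum_{i=1}^n\Big(\frac{a_i^2}{\mu_a^2}-1\Big)x_i^2,\qquad g(a)=[q+d_a].$$
Since $d_a\ge0$, this defines a continuous map $g:\Delta\to S_n$, and $g(\Id)=A$.

Suppose that $a\ne\Id$. As $\det a=1$, there are indices $i,j$ with $\mu_a=a_i<a_j$. We have $(q+d_a)(v_i)=1$, whereas every $v\in\BZ^n$ with $x_j(v)\ne0$ satisfies
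$$(q+d_a)(v)>q(v)\ge1.$$
So all shortest vectors of $g(a)$ lie in the hyperplane $\{x_j=0\}$, and $g(a)\notin\CX$. This proves that $g(\Delta)\cap\CX=\{A\}$.

To see that $g$ is tame, choose $C\ge1$ with $C^{-1}q_0\le q\le Cq_0$. Because $d_a\ge0$, we have for all $a\in\Delta$
$$C^{-1}(q_0+d_a)\le q+d_a\le C(q_0+d_a).$$
Now $q_0+d_a=\mu_a^{-2}\,q_0\circ a$. Composing with $a^{-1}$ and multiplying by $\mu_a^2$, we get
$$C^{-1}q_0\le\mu_a^2\,(q+d_a)\circ a^{-1}\le Cq_0.$$
The form in the middle represents $g(a)a^{-1}$. Hence all the points $g(a)a^{-1}$ lie in the image in $S_n$ of the compact set $\{p\in\CQ\mid C^{-1}q_0\le p\le Cq_0\}$.
\end{proof}

\end{document}
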